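\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\ve}{\varepsilon}
\newcommand{\hX}{\widehat X}
\newcommand{\bx}{\mathbf x}
\newcommand{\bL}{\mathbf\Lambda}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\DeclareMathOperator{\ch}{ch}
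\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator*{\Coeff}{Coeff}

\begin{document}

\title[K-theoretic wallcrossing via empty moduli spaces]
{Wallcrossing of K-theoretic Donaldson invariants via empty moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of G\"ottsche, Nakajima and Yoshioka
for the wallcrossing of the $K$-theoretic Donaldson invariants of an algebraic
surface. The elliptic functions and modular forms in it are derived from the
fact that on $\PP^1\times\PP^1$, and on its blowup in a point, certain moduli
spaces are empty near both rulings. Framed moduli spaces, vanishing theorems
and Seiberg-Witten curves are not used. The proof covers the determinant line
bundles of classes of rank $0$ and $\pm1$ at the same time.
\end{abstract}

\maketitle
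\tableofcontents

\section*{Introduction}

The $K$-theoretic Donaldson invariants of a projective surface $X$ are the
Euler characteristics of the determinant line bundles $\lambda(v)$,
$v\in K(X)$, on its moduli spaces of rank $2$ sheaves. When $p_g(X)=0$ they
jump as the polarization crosses a wall. In \cite{GNY2}, G\"ottsche, Nakajima
and Yoshioka wrote the jump at a good wall as a residue of a series $\Delta$,
which is defined for any surface by means of Hilbert schemes of points. Their
main theorem evaluates $\Delta$ and its residue in theta functions. They proved
it for $v$ of rank $0$, and for rank $\pm1$ subject to conjectural blowup
equations. It is the starting point of the computations in \cite{GY},\cite{G2}.

Their proof reduces to toric surfaces, where $\Delta$ is a product of
$K$-theoretic Nekrasov partition functions, with the perturbation part treated
as in \cite{GNY1}. It then needs the results of \cite{NY1}, which rest on
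blowup equations obtained from the Kawamata-Viehweg theorem on framed moduli
spaces. Blowup equations with Chern-Simons term, which correspond to nonzero
rank, were proved later with perverse coherent sheaves \cite{NY2}. Finally the
prepotential is identified with the one of a family of Seiberg-Witten curves,
using asymptotics of periods and identities of Fay. The prepotential can also be
found from random partitions \cite{NO}, and there are physical derivations of
the wallcrossing formula \cite{KMMTZ}, but we know of no other mathematical
proof of the theorem.

In this paper we prove the whole statement, for ranks $0$ and $\pm1$, without
this machinery (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). The main
point is the following. On $\PP^1\times\PP^1$ take a first Chern class which is
odd on both rulings. The moduli spaces are empty near either ruling, so the sum
of the $\Delta$ over all walls has residue $0$. The same is true after blowing
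up a point, and this multiplies the sum by a universal factor, which is visibly
a theta series. As $v$ varies, the vanishing of the residue kills every
nonconstant Taylor coefficient of this factor. The resulting identities
determine $\Delta$, and the heat equation makes the answer explicit.

Besides Riemann-Roch, localization and textbook facts on theta functions, we
quote two things: the description of a wallcrossing by flips
\cite{EG},\cite{FQ}, and the basic properties of nested Hilbert schemes
\cite{EGL}. The original proof needs both as well. No result of
\cite{GNY1},\cite{GNY2},\cite{NY1},\cite{NY2} is used.

Several ideas are borrowed. G\"ottsche \cite{G1} determined the wallcrossing of
the usual Donaldson invariants, assuming the Kotschick-Morgan conjecture, from
vanishing on $\PP^1\times\PP^1$ together with blowup formulas. There the blowup
formulas are an input, while here the blowup equations follow from the
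vanishing. The factorization of a sum over the walls of a blowup appears in
\cite{GZ},\cite{G2}, where the wallcrossing formula is already known. Showing
that a rational function is constant by looking at $0$ and $\infty$ is the
familiar rigidity argument of \cite{AH}. The way theta functions and the genus
$1$ terms are extracted from blowup equations is due to Nakajima and Yoshioka
\cite{NY1}. The flip computation and the moving of residues are condensed from
\cite[\S2, \S\S4.1--4.3]{GNY2}.

Sect.~\ref{sec:prelim} fixes the notation. In Sect.~\ref{sec:hilb} we define
$\Delta$ and relate it to the wallcrossing. In Sect.~\ref{sec:univ} we show by
the recursion of \cite{EGL} that $\Delta$ is governed by one universal series.
In Sect.~\ref{sec:main} we state and prove the theorem.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is a smooth complex projective surface with canonical class $K$
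and signature $\sigma$, and $\chi=\chi(\cO_X)$. Classes in $H^{2j}$ have degree
$j$. We write $p\colon X\times Y\to Y$ for the projection, omit pullbacks, and
put $i=\sqrt{-1}$. In some statements a torus acts on $X$ and on the given
sheaves. Euler characteristics and integrals are then equivariant, and we expand
them as power series in the equivariant parameters. Ranks and exponents always
keep their nonequivariant meaning.

\subsection{Moduli spaces and walls}\label{subsec:moduli}
Let $X$ be simply connected with $p_g=0$. Let $M_H(c_1,d)$ be the moduli space
of $H$-semistable torsion-free sheaves of rank $2$ with Chern classes $c_1,c_2$,
where $d=4c_2-c_1^2-3$, and let $c\in K(X)$ be the class of such a sheaf. A
nonzero class $\xi\equiv c_1 \bmod 2$ with $-\xi^2\le d+3$ is \emph{of type}
$(c_1,d)$ if $\xi^\perp$ meets the ample cone. The intersection is its
\emph{wall}. The wall is \emph{good} if $K+\xi'$ is not effective for any
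divisor $\xi'$ defining it. If $-K$ is ample, every wall is good.

For a flat family $\cE$ of sheaves on $X$ and $v\in K(X)$ put
$\lambda_\cE(v)=\det p_!(\cE\otimes v)$. If $\chi(c\otimes v)=0$, it does not
change when $\cE$ is twisted by a line bundle from the base. If moreover $H$ is
on no wall, it defines a line bundle $\lambda(v)$ on $M_H(c_1,d)$; see
\cite[Ch.~8]{HL}.

\subsection{Rational functions}
Let $Y$ be smooth and projective, and let $A\in K(Y)$ have rank $e$. From
$1-te^{-\alpha}=(1-t)\bigl(1+\frac t{1-t}(1-e^{-\alpha})\bigr)$ and the
splitting principle we get
\begin{equation}\label{eq:gamma}
\frac1{\ch\Wedge_{-t}A^\vee}=(1-t)^{-e}\sum_{j\ge0}\gamma_j(A)
\Bigl(\frac t{1-t}\Bigr)^j ,
\end{equation}
where $\gamma_0=1$, $\gamma_1=-c_1(A)+\cdots$, and $\gamma_j$ has no terms of
degree less than $j$. By Riemann-Roch, Euler characteristics with such
denominators are therefore rational functions of $t$. In the equivariant case
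this holds for each Taylor coefficient. If $A$ is a nonzero vector bundle and
$\pi\colon\PP(A)\to Y$ is its bundle of lines, then by
\cite[Ex.~III.8.4]{Ha} the expansions of $1/\Wedge_{-t}A^\vee$ are
\begin{equation}\label{eq:proj}
\sum_{k\ge0}\pi_!\cO(k)\,t^k\quad\text{at }t=0,\qquad
-\sum_{k<0}\pi_!\cO(k)\,t^k\quad\text{at }t=\infty .
\end{equation}

We use the variables
\[
x=e^{-a},\qquad T=x^2,\qquad \Lambda=e^{\ell},\qquad
z=\frac{i\Lambda x}{1-x^2}=\frac{i\Lambda}{2\sinh a}.
\]
Subscripts $a$ and $\ell$ denote $\partial_a=-x\partial_x$ and
$\partial_\ell=\Lambda\partial_\Lambda$. For a rational function $f(x)$, let
$\CT f$ be the constant term of its expansion at $0$ \emph{minus} the constant
term of its expansion at $\infty$. We apply $\CT$ to series coefficientwise.

\subsection{Theta functions}
Put
\[
\theta_1(h)=\sum_{\nu\text{ odd}}i^\nu q^{\nu^2}e^{-\nu h/2},\qquad
\theta_4(h)=\sum_{\nu\text{ even}}i^\nu q^{\nu^2}e^{-\nu h/2}.
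\]
These are $\vartheta_1(h/2i)$ and $\vartheta_4(h/2i)$ of \cite{WW} with nome
$q^4$. A prime denotes $\partial/\partial h$. Both satisfy the heat equation
$q\partial_q\theta=4\theta''$. The theta constants are
$\theta_2=\sum_{\nu\text{ odd}}q^{\nu^2}$,
$\theta_3=\sum_{\nu\text{ even}}q^{\nu^2}$, $\theta_4=\theta_4(0)$, and
\[
\eta^3:=\frac1{2i}\sum_{\nu\text{ odd}}i^\nu\nu q^{\nu^2}=q-3q^9+\cdots
=\tfrac12\theta_2\theta_3\theta_4 .
\]
Let $S(h)=\theta_1(h)/\theta_4(h)$, $\zeta(h)=\theta_4'(h)/\theta_4(h)$,
$\kappa=S'(0)=\theta_2\theta_3/2i$ and
$u=-(\theta_2^4+\theta_3^4)/\theta_2^2\theta_3^2$. The differential equation of
$\operatorname{sn}$, the formula for the derivative of Jacobi's zeta function,
and $\theta_3^4=\theta_2^4+\theta_4^4$ (\cite[Ch.~21, 22]{WW}) say that
\begin{equation}\label{eq:jacobi}
S'^2=\kappa^2(1+uS^2+S^4),\quad \zeta'(h)-\zeta'(0)=-\kappa^2S^2,\quad
16\kappa^4(u^2-4)=\theta_4^8 .
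\end{equation}

\section{The wallcrossing as a sum over Hilbert schemes}\label{sec:hilb}

Let $X$ be arbitrary, not necessarily connected. Let $L_1,L_2$ be line bundles
and let $v\in K(X)$ have rank $r$. Put
\[
c_1=c_1(L_1)+c_1(L_2),\quad \xi=c_1(L_1)-c_1(L_2),\quad
D=K+c_1(v)+\tfrac r2(c_1-K).
\]
Let $Y=X^{[n]}\times X^{[m]}$, with universal ideal sheaves $\cI_1,\cI_2$ on
$X\times Y$. Put $\cE_\alpha=\cI_\alpha\otimes L_\alpha$ and
\[
\cA_+=-p_!(\cE_1^\vee\otimes\cE_2),\quad \cA_-=-p_!(\cE_2^\vee\otimes\cE_1),
\quad \cL=\lambda_{\cE_1}(v)\otimes\lambda_{\cE_2}(v),
\]
with duals and products taken in $K$-theory. Let $\chi_\alpha$ be the rank of
$p_!(\cE_\alpha\otimes v)$. By Riemann-Roch, $\chi_1-\chi_2=\xi(D-K)-r(n-m)$.

\begin{Definition}
The \emph{wallcrossing series} is
\[
\Delta^X_\xi(v)=\sum_{n,m\ge0}\Lambda^{4(n+m)-\xi^2-3\chi}\,x^{\chi_1-\chi_2}\,
\chi\Bigl(Y,\frac{\cL}{\Wedge_{-T}\cA_+^\vee\;\Wedge_{-T^{-1}}\cA_-^\vee}\Bigr).
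\]
\end{Definition}

In \cite{GNY2} this series is called $\Delta^X_{\xi,T}(v;\Lambda)$, and
$\CT\Delta^X_\xi(v)$ is the wallcrossing term.

\begin{Proposition}\label{prop:flip}
Let $X$ be simply connected with $p_g=0$, and let $\chi(c\otimes v)=0$. Let
$H_\pm$ be ample classes on no wall of type $(c_1,d)$, and assume that the walls
separating them are good. Then
\[
\chi(M_{H_+}(c_1,d),\lambda(v))-\chi(M_{H_-}(c_1,d),\lambda(v))
=\sum_\xi\Coeff_{\Lambda^d}\CT\Delta^X_\xi(v),
\]
summed over the $\xi$ of type $(c_1,d)$ with $\xi H_+>0>\xi H_-$. This also holds
equivariantly.
\end{Proposition}

\begin{proof}
We use the following description from \cite[\S\S3--5]{EG}; see also \cite{FQ}.
One passes from $M_{H_-}(c_1,d)$ to $M_{H_+}(c_1,d)$ in steps
$M_-\dashrightarrow M_+$, one for each $\xi$ as above and each $n,m$ with
$4(n+m)-\xi^2-3=d$. (Steps with disjoint centres may be simultaneous, and then
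their contributions add.) The $\cA_\pm$ are vector bundles. The spaces
$\PP_\pm=\PP(\cA_\pm)$ are embedded in the smooth loci of $M_\pm$ with normal
bundles $\cA_\mp(-1)$, and $M_-\setminus\PP_-=M_+\setminus\PP_+$. The embedding
of $\PP_-$ classifies the tautological extension of $\cE_2(-1)$ by $\cE_1$, and
symmetrically for $\PP_+$. If both $\cA_\pm$ are nonzero, the blowups of $M_\pm$
along $\PP_\pm$ coincide. The exceptional divisor is $P=\PP_-\times_Y\PP_+$,
with $\cO(P)|_P=\cO(-1,-1)$, and the universal sheaves, which exist \'etale
locally, are related by
$\cE_+=\ker\bigl(\cE_-\to\cE_2(-1,0)|_{X\times P}\bigr)$.

Put $w=\chi_2=-\chi_1$ and
$R=T^{-w}/(\Wedge_{-T}\cA_+^\vee\,\Wedge_{-T^{-1}}\cA_-^\vee)$. We have to show
that a step changes the Euler characteristic by $\chi(Y,\cL\otimes\CT R)$. Write
$\lambda_\pm$ for $\lambda(v)$ on $M_\pm$, so that
$\lambda_\pm|_{\PP_\pm}=\cL(\pm w)$.

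Suppose both $\cA_\pm$ are nonzero. A blowup along a smooth centre in the smooth
locus preserves Euler characteristics of line bundles, so we may work on the
common blowup. There $\lambda_+=\lambda_-(-wP)$, and
\[
\chi(\lambda_-(-kP))-\chi(\lambda_-(-(k+1)P))=\chi(P,\cL(k-w,k))=:b_k .
\]
So the change is $\sum_{w\le k<0}b_k-\sum_{0\le k<w}b_k$. By \eqref{eq:proj},
the constant terms of $\chi(Y,\cL\otimes R)$ at $0$ and at $\infty$ are
$-\sum_{0\le k<w}b_k$ and $-\sum_{w\le k<0}b_k$, as required.

If $\cA_+=0\ne\cA_-$, the step deletes the component $\PP_-$, and
$\CT R=-\pi_!\cO(-w)$ by \eqref{eq:proj}. The case $\cA_-=0\neq\cA_+$ is
symmetric. If both vanish, nothing changes and $\CT R=0$.

All the spaces, line bundles and identifications above are functorial in
$(X,L_1,L_2,v)$. Hence they are equivariant when a torus acts, and the
computation is unchanged.
\end{proof}

\section{The universal series and the partition function}\label{sec:univ}

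From now on $r\in\{0,1,-1\}$ is fixed. A superscript $\circ$ refers to $n=m=0$.
We write $\Delta^X_\xi(v)=\Delta^\circ Z$, where $\Delta^\circ$ is the term
$n=m=0$. Since $\cA_\pm^\circ=-\chi(X,\cO(\mp\xi))$, Riemann-Roch gives in the
nonequivariant case
\begin{equation}\label{eq:lead}
\Delta^\circ=i^{\xi K}\Lambda^{-\chi}z^{-\xi^2-2\chi}x^{\xi D}.
\end{equation}
Put $l=n+m$, $\bar\cL=\cL\otimes(\cL^\circ)^{-1}$ and
$\bar\cA_\pm=\cA_\pm-\cA_\pm^\circ$. The $\bar\cA_\pm$ have rank $l$, and
\begin{equation}\label{eq:Z}
Z=\sum_{n,m}\Lambda^{4l}x^{-r(n-m)}\chi\Bigl(Y,
\frac{\bar\cL}{\Wedge_{-T}\bar\cA_+^\vee\;\Wedge_{-T^{-1}}\bar\cA_-^\vee}\Bigr).
\end{equation}

\subsection{Universality}

\begin{Proposition}\label{prop:univ}
There is a series $\Phi(a,\ell;y_1,y_2)\in x\Lambda^4\Q[[x,\Lambda^4,y_1,y_2]]$,
depending only on $r$, such that the expansion of $Z$ at $x=0$ satisfies
\[
\log Z=\int_X\Phi\bigl(a-\tfrac\xi2,\ \ell-\tfrac D4;\ K,\ c_2(X)\bigr).
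\]
This also holds equivariantly.
\end{Proposition}

\begin{proof}
We run the recursion of \cite[\S3]{EGL}, and observe that $x,\Lambda,\xi,D$ enter
only through $\bx=xe^{\xi/2}$ and $\bL=\Lambda e^{-D/4}$. Call a class on
$Y\times X^k$ \emph{standard} if it is a universal expression in the diagonals
of $X^k$ and in $\ch_j\cI_1$, $\ch_j\cI_2$, $K$, $c_2(X)$, $\bx$, $\bL^4$, each
taken on any of the $k$ factors. The sums below are finite, uniformly in $X$,
modulo any given powers of $x$, $\Lambda$ and the equivariant parameters.

Let $\psi^j$ multiply classes of degree $e$ by $j^e$. The $(n,m)$ term of
\eqref{eq:Z} expands as
\[
(-1)^l\Lambda^{4l}x^{(2-r)n+(2+r)m}\int_Y e^{c_1(\bar\cL)+c_1(\bar\cA_-)}
\exp\Bigl(\sum_{j\ge1}\frac{T^j}j\psi^j\ch(\bar\cA_+^\vee+\bar\cA_-)\Bigr)\td Y .
\]
By Grothendieck-Riemann-Roch,
\[
T^j\psi^j\ch\bar\cA_-=j^{-2}p_*\Bigl(\bx^{2j}\,
\psi^j\bigl((1-\ch\cI_2^\vee\ch\cI_1)\td X\bigr)\Bigr)
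\]
is the pushforward of a standard class. So is $T^j\psi^j\ch\bar\cA_+^\vee$, and
so is $\ch T_Y$, since $T_Y=\sum_\alpha p_!(1-\cI_\alpha^\vee\otimes\cI_\alpha)$
by \cite[\S2]{EGL}. For a divisor class $\beta$ put
$\mu_\alpha(\beta)=-p_*(\beta\ch_2\cI_\alpha)$. Up to the pushforward of a
standard class,
\[
c_1(\bar\cL)+c_1(\bar\cA_-)=
\mu_1\bigl((1-\tfrac r2)\xi-D\bigr)+\mu_2\bigl((1+\tfrac r2)\xi-D\bigr).
\]
Let $\Omega_{n,m}$ be $\Lambda^{4l}x^{(2-r)n+(2+r)m}$ times the exponential of
the right hand side. A product of $k$ pushforwards from $Y\times X$ is a
pushforward from $Y\times X^k$. Hence the $(n,m)$ term is a sum of integrals
$\int_{Y\times X^k}\Omega_{n,m}\,\omega$ with $\omega$ standard.

Let $n>0$. By \cite[\S1]{EGL}, the nested Hilbert scheme $X^{[n-1,n]}$ maps onto
$X^{[n]}$ with degree $n$, and it is the projectivization of the universal ideal
$\cI$ over $X^{[n-1]}\times X$. The class $c_1(\cO(1))^j$ pushes forward to
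$(-1)^jc_j(-\cI)$, and $\cI_1$ pulls back to
$\cI-\cO(1)\otimes\cO_{\mathrm{diag}}$. It follows that $\mu_1(\beta)$ pulls back
to $\mu_1(\beta)+\beta$, and so $\Omega_{n,m}$ pulls back to
$\Omega_{n-1,m}\bL^4\bx^{2-r}$, where $\beta,\bL,\bx$ are taken on the new
factor $X$. Pulling back and pushing forward thus turns our integral into one of
the same kind, with $(n-1,k+1)$ in place of $(n,k)$. The same applies to $m$.
We end with integrals of standard classes over powers of $X$, and the diagonals
are removed using $[\mathrm{diag}]^2=c_2(X)[\mathrm{diag}]$.

Therefore $Z=\Psi(N)$, where $\Psi$ is a universal series and $N$ is the
collection of the integrals over $X$ of the monomials in $\bx,\bL^4,K,c_2(X)$.
Replacing $X$ by $s$ disjoint copies multiplies $N$ by $s$ and raises $Z$ to the
power $s$. So $\Psi(sN)=Z^s$ for all positive integers $s$, and coefficientwise
both sides are polynomials in $s$. Differentiating at $s=0$ shows that $\log Z$
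is the linear part of $\Psi$, evaluated at $N$. This linear part defines $\Phi$.
It is divisible by $x\Lambda^4$, because each step of the recursion contributes
a factor $\bL^4\bx^{2\mp r}$.
\end{proof}

We name the first coefficients of $\Phi$ by writing
\[
\Phi(a,\ell;K,c_2(X))=\cF+\cH\,K+\log(z^2C)\,\td_2+\log\Theta\;\frac{p_1}3
+(\text{degree}\ge3),
\]
where $\td_2=(K^2+c_2(X))/12$ and $p_1=K^2-2c_2(X)$, and we put
\begin{equation}\label{eq:qhQ}
q=z\exp(-\cF_{aa}/8),\qquad h=2a-\cF_{a\ell}/4,\qquad Q=\exp(\cF_{\ell\ell}/32).
\end{equation}
In the nonequivariant case, \eqref{eq:lead} and Taylor's formula give
\begin{equation}\label{eq:shape}
\Delta^X_\xi(v)=i^{\xi K}\Lambda^{-\chi}q^{-\xi^2}e^{-h\,\xi D/2}\,Q^{D^2}
\Theta^{\sigma}C^{\chi}\,e^{-\cH_a\,\xi K/2-\cH_\ell\,DK/4}.
\end{equation}

\subsection{Poles}
Let $\cR$ be the set of series $\sum_{l\ge1}g_l(x)\Lambda^{4l}$ in which $g_l$ is
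a rational function that vanishes at $0$ and $\infty$, and has no poles except
poles of order at most $4l$ at $x=\pm1$. It is closed under sums and products,
and $\exp\cR=1+\cR$.

\begin{Lemma}\label{lem:poles}
\textup{(1)} We have $Z\in1+\cR$. In the equivariant case all coefficients of $Z$
are regular at $x=0$ and $x=\infty$.

\textup{(2)} The series $\cF_{aa}$, $\cF_{a\ell}$, $\cF_{\ell\ell}$, $\cH_a$,
$\cH_\ell$, $\log\Theta$ and $\log(z^2C)$ lie in $\cR$.
\end{Lemma}

\begin{proof}
By \eqref{eq:gamma}, the $(n,m)$ term of $Z$ is
$\Lambda^{4l}x^{-r(n-m)}(x-x^{-1})^{-2l}$ times a polynomial in $T/(1-T)$ and
$T^{-1}/(1-T^{-1})$. In the nonequivariant case its degree is at most
$\dim Y=2l$. As $|r(n-m)|\le l$, this gives (1). The numbers
$\xi^2,\xi D,D^2,\xi K,DK,\sigma,\chi$ satisfy no universal linear relation, as
one sees on $\PP^2$ and $\PP^1\times\PP^1$. So each series in (2) is a linear
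combination of series $\log Z$.
\end{proof}

\begin{Remark}\label{rem:nek}
The following identifies $\cF$ with the series used in \cite{GNY2}; it plays no
other role. The classes $\bar\cA_\pm$, $\bar\cL$ also make sense for $X=\C^2$
with tangent weights $\ve_1,\ve_2$. The proof of Proposition~\ref{prop:univ}
applies, with integrals defined by the fixed point formula, because both maps
from $X^{[n-1,n]}$ are proper. For $\xi=D=0$ the fixed point formula for
\eqref{eq:Z} is the sum over pairs of Young diagrams that gives the instanton
part $Z^{\rm inst}_{-r}$ of the Nekrasov partition function with Chern-Simons
level $-r$. Hence
$\ve_1\ve_2\log Z^{\rm inst}_{-r}=\Phi(a,\ell;-\ve_1-\ve_2,\ve_1\ve_2)$, and
$\cF$ is the instanton part of the prepotential $\cF_0$. The terms $z$ and $2a$
in \eqref{eq:qhQ} account for its perturbation part.
\end{Remark}

\section{The formula in terms of theta functions}\label{sec:main}

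The theta functions are now evaluated at the series $q$ and $h$ of
\eqref{eq:qhQ}. A dot denotes $q\,\partial/\partial q$ at fixed $\Lambda$.

\begin{Theorem}\label{thm:main}
Let $X$ be any smooth projective surface, let $\xi\in\operatorname{Pic}(X)$, and
let $v\in K(X)$ have rank $r\in\{0,\pm1\}$. Put $\rho=|r|/2$.

\textup{(1)} We have
\begin{equation}\label{eq:contact}
\Theta=\frac{\theta_4(\rho h)}{Q^{\rho^2}}
=\frac{\theta_4((\rho+1)h)}{Q^{(\rho+1)^2}}=\frac{\theta_1(h)}{\Lambda Q},
\end{equation}
and
\[
\Delta^X_\xi(v)=i^{\xi K}\Lambda^{-\chi}q^{-\xi^2}e^{-h\,\xi D/2}\,Q^{D^2}\,
\Theta^{\sigma}\Bigl(\frac{\Theta}{\eta^3}\Bigr)^{2\chi}.
\]

\textup{(2)} The coefficient of $\Lambda^{4l-\xi^2-3\chi}$ in
$\CT\Delta^X_\xi(v)$ is $0$ if $\xi(D-K)+rl$ is odd. Otherwise it is equal to the
same coefficient in
\[
-2\Coeff_{q^0}\bigl[\Delta^X_\xi(v)\,\dot a\bigr],
\]
where the bracket is expanded in $\C((q))((\Lambda))$.

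\textup{(3)} If $r=0$, then $\Theta=\theta_4$,
$\Theta/\eta^3=2/\theta_2\theta_3$, $Q=\theta_4(h)/\theta_4$, and
\[
h=\frac{2i}{\theta_2\theta_3}\int_0^\Lambda\frac{dt}{\sqrt{1+ut^2+t^4}},\qquad
\dot a=-\frac{i\Lambda\,\theta_4^8}{\theta_2\theta_3\sqrt{1+u\Lambda^2+\Lambda^4}} .
\]
\end{Theorem}

If $\chi(c\otimes v)=0$, then $\chi_1-\chi_2$ is even, so we are in the second
case of (2). Thus the theorem gives

\begin{Corollary}\label{cor:main}
In the situation of Proposition~\ref{prop:flip} let $v$ have rank $0$. Then the
change of $\chi(M_H(c_1,d),\lambda(v))$ from $H_-$ to $H_+$ is
\[
\sum_\xi\Coeff_{q^0\Lambda^d}\Biggl[i^{\xi K+1}q^{-\xi^2}e^{-h\,\xi D/2}
\Bigl(\frac{\theta_4(h)}{\theta_4}\Bigr)^{D^2}
\frac{8\,\theta_4^{\sigma+8}}{\theta_2^3\theta_3^3\sqrt{1+u\Lambda^2+\Lambda^4}}
\Biggr].
\]
\end{Corollary}

By Remark~\ref{rem:nek}, these are the statements of
\cite[Cor.~4.2, Thm.~4.3, \S4.4, Cor.~4.19]{GNY2}. The scaling parameter
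$\boldsymbol\beta$ of that paper is set to $1$. Its $q$, $u$, $e^{B-A}$, $e^{4A}$
are our $q^8$, $u\Lambda^2$, $\Theta$, $C$.

We prove (1) in \S\S\ref{subsec:empty}--\ref{subsec:first}, (2) in
\S\ref{subsec:res} and (3) in \S\ref{subsec:heat}.

\subsection{Empty moduli spaces}\label{subsec:empty}
Until the end of \S\ref{subsec:first} let $X=\PP^1\times\PP^1$, with fibre
classes $F,G$. Let $\C^*$ act diagonally, and let $o$ be the fixed point where
both tangent weights are $\ve$. Let $\hX$ be the blowup in $o$, with exceptional
curve $E$. We linearize $\cO(F)$ and $\cO(G)$ with weight $0$ at $o$, and
$\cO(E)$ trivially away from $E$. Take $c_1=F+G$ on $X$, and $c_1=F+G+jE$ on
$\hX$, where $j\in\{0,1\}$. Let
\[
\Xi=\{\alpha F-\beta G\mid \alpha,\beta\text{ odd and positive}\}.
\]

\begin{Lemma}\label{lem:vanish}
For all equivariant classes $v$ on $X$ and $\hat v$ on $\hX$,
\[
\CT\sum_{\xi\in\Xi}\Delta^X_\xi(v)=0,\qquad
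\CT\sum_{\xi\in\Xi}\ \sum_{\nu\equiv j\,(2)}\Delta^{\hX}_{\xi-\nu E}(\hat v)=0 .
\]
\end{Lemma}

\begin{proof}
We treat $\hX$; for $X$ omit $E$. Consider the coefficient of $\Lambda^d$, where
$d=4c_2-c_1^2-3$. If $\chi(c\otimes\hat v)=\chi_1+\chi_2$ is odd, then we are
applying $\CT$ to an odd function of $x$, and get $0$. Otherwise we can add to
$\hat v$ a multiple of the class of a fixed point to make
$\chi(c\otimes\hat v)=0$. This multiplies all terms by the same character.

For $N\gg0$ take the ample classes $H_+=F+NG-E/2$ and $H_-=NF+G-E/2$. Let
$\hat\xi=\alpha F-\beta G-\nu E$ satisfy $\hat\xi\equiv c_1 \bmod 2$ and
$-\hat\xi^2=2\alpha\beta+\nu^2\le d+3$. We claim that
\[
\hat\xi H_+=N\alpha-\beta-\nu/2\quad\text{and}\quad
\hat\xi H_-=\alpha-N\beta-\nu/2
\]
have the signs of $\alpha$ and $-\beta$ respectively. For $\alpha\beta>0$ there
are only finitely many $\hat\xi$, so this is clear. For $\alpha\beta<0$ it
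follows from $\nu^2/4<4N|\alpha\beta|$, since both $(N\alpha-\beta)^2$ and
$(\alpha-N\beta)^2$ are at least $4N|\alpha\beta|$.

So $\hat\xi H_+>0>\hat\xi H_-$ means $\alpha,\beta>0$. All walls are good, as
$-K_{\hX}$ is ample. By Proposition~\ref{prop:flip} it is now enough to show that
both $M_{H_\pm}(c_1,d)$ are empty. A torsion-free sheaf of class $c$ has odd
degree on the generic fibre of class $G$, so it splits there into two line
bundles of different degrees. The larger one extends to a saturated subsheaf
$\cE'$ of rank $1$. The class $\hat\xi=2c_1(\cE')-c_1$ has
$\alpha=\hat\xi G>0$, and $-\hat\xi^2\le d+3$ because
$4c_2\ge c_1^2-\hat\xi^2$. Hence $\hat\xi H_+>0$, and the sheaf is
$H_+$-unstable. For $H_-$ exchange $F$ and $G$.
\end{proof}

\subsection{From the vanishing to the blowup equations}\label{subsec:blowup}
For integers $s,k'$ take
\[
v=(r-1)\cO+\cO(sF),\qquad \hat v=v+\cO(k'E)-\cO .
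\]
The class $D$ belonging to $\hat v$ is $D+kE$, where $k=k'+1+\frac r2(j-1)$.
Thus $k$ can be any element of $\rho+\Z$ if $j=0$, and any integer if $j=1$. For
$\xi\in\Xi$ and $\nu\equiv j$ put
\[
f_\nu=\Delta^{\hX}_{\xi-\nu E}(\hat v)\big/\Delta^X_\xi(v),\qquad
f^{j,k}=\sum_{\nu\equiv j\,(2)}f_\nu .
\]

These equivariant series do not depend on $\xi$ or $s$. Indeed, $\log Z$ is the
integral over the surface of a universal expression in characteristic classes.
By Riemann-Roch so are $\ch\cA^\circ_\pm$, $c_1(\cL^\circ)$ and the exponents of
$x$ and $\Lambda$ in $\Delta^\circ$. By localization, the difference between
such an integral over $\hX$ and over $X$ depends on $\xi$ and $v$ only through
their weights at $o$, which are $0$.

At $\ve=0$, formula \eqref{eq:shape} gives
\begin{equation}\label{eq:fnu}
f_\nu=i^\nu q^{\nu^2}e^{-\nu(kh+\cH_a)/2}\,
\frac{e^{k\cH_\ell/4}}{Q^{k^2}\Theta}.
\end{equation}

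\begin{Lemma}\label{lem:rigid}
If $|k|\le2-j$, then the equivariant series $f^{j,k}$ is independent of $x$.
\end{Lemma}

\begin{proof}
By \eqref{eq:gamma}, \eqref{eq:lead} and Lemma~\ref{lem:poles}(1),
\begin{equation}\label{eq:growth}
f_\nu=i^\nu z^{\nu^2}x^{\nu k}\,U_\nu ,
\end{equation}
where $U_\nu$ is a power series in $\Lambda$ and $\ve$ whose coefficients are
regular at $x=0,\infty$, and $U_\nu=1$ at $x=\ve=0$. Now $z$ vanishes at
$x=0,\infty$, and $\nu^2\ge|\nu k|$ for all $\nu\equiv j$. So the coefficients of
$f=f^{j,k}$ are regular at $0$ and $\infty$.

Put $g=f-f|_{x=0}$. The two identities of Lemma~\ref{lem:vanish} give
\[
\CT\Bigl(g\sum_{\xi\in\Xi}\Delta^X_\xi(v)\Bigr)=0\qquad\text{for all }s .
\]
The lowest term in $\Lambda$ of the sum comes from $\xi=F-G$ and $n=m=0$. As
$\cO(\pm(F-G))$ has no cohomology, this term is $\Lambda^{-1}x^{-s}$ times a
character. Suppose $g\ne0$, and let $g_0$ be its lowest nonzero coefficient in
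$\Lambda$. Then $\CT(g_0x^{-s})=0$. For $s>0$ the function $g_0x^{-s}$ vanishes
at $\infty$, so this says that the coefficient of $x^s$ in the Taylor series of
$g_0$ at $0$ is zero. Since also $g_0(0)=0$, we get $g_0=0$, a contradiction.
\end{proof}

We can therefore evaluate $f^{j,k}$ by putting $x=0$ in \eqref{eq:growth}. This
gives $f^{1,0}=0$ for all $\ve$. At $\ve=0$ it gives $f^{0,k}=1$ for $|k|<2$,
from the term $\nu=0$, and $f^{1,1}=\Lambda$, from the term $\nu=-1$.

By \eqref{eq:fnu}, the first identity at $\ve=0$ reads $\theta_1(\cH_a)=0$. As
$\theta_1(y)$ is $qy$ times a unit of $\C[[q,y]]$, we get $\cH_a=0$. Since $\cH$
is divisible by $x$, it follows that $\cH=0$. The identities
$f^{0,\rho}=f^{0,\rho+1}=1$ and $f^{1,1}=\Lambda$ are now exactly
\eqref{eq:contact}.

\subsection{The series $C$}\label{subsec:first}
To finish the proof of (1) we show that $C=\Theta^2/\eta^6$, using the
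coefficient of $\ve$ in $f^{1,0}=0$. Let $j=1$, $k=0$, and write
\[
f_\nu=\Theta^{-1}i^\nu q^{\nu^2}\bigl(1+\ve\,\delta_\nu+O(\ve^2)\bigr).
\]
As $i^{-\nu}=-i^\nu$, only the part of $\delta_\nu$ which is odd in $\nu$
contributes to the sum.

The curve $E$ is fixed pointwise. If $\mathrm{pt}$ is its point class, its
tangent and normal bundles have first Chern classes $2\,\mathrm{pt}$ and
$\ve-\mathrm{pt}$. So on $\hX$
\[
\int E^3=-2\ve,\qquad \int E\td_2=\frac\ve3,\qquad \int E\,p_1=-2\ve .
\]
Moreover $\xi E=0$ in equivariant cohomology, and $\int E\beta=0$ for any
$\beta$ pulled back from $X$. By Proposition~\ref{prop:univ} and $\cH=0$, the
factor $Z$ contributes to the odd part of $\delta_\nu$ the amount
\[
-\frac{\nu^3}{24}\cF_{aaa}+\frac\nu6\partial_a\log\frac{z^2C}{\Theta^2}
=\frac{\nu^3}3\partial_a\log\frac qz+\frac\nu6\partial_a\log\frac{z^2C}{\Theta^2}.
\]
For the factor $\Delta^\circ$ we use Riemann-Roch. The weight $c_1(\cL^\circ)$
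depends on $\nu$ only through $(\xi-\nu E)^2$, so it is even in $\nu$. The odd
part of $c_1(\cA^\circ_\pm)$ is $\pm(\nu^3-\nu)\ve/3$. By \eqref{eq:gamma}, the
contribution of $\Delta^\circ$ is
\[
-\frac{\nu^3-\nu}3\Bigl(\frac T{1-T}-\frac{T^{-1}}{1-T^{-1}}\Bigr)
=\frac{\nu^3-\nu}3\,\partial_a\log z .
\]
In the sum of the two contributions $z$ cancels, and we obtain
\[
0=\sum_{\nu\text{ odd}}i^\nu q^{\nu^2}
\Bigl(\frac{\nu^3}3\partial_a\log q+\frac\nu6\partial_a\log\frac C{\Theta^2}\Bigr)
=\frac i3\,\eta^3\,\partial_a\log\frac{C\eta^6}{\Theta^2}.
\]
Thus $C\eta^6/\Theta^2$ equals its value at $x=0$, which is $1$. With
\eqref{eq:shape} this proves Theorem~\ref{thm:main}(1).

\subsection{From $x=0,\infty$ to $q=0$}\label{subsec:res}
Let $X$ be arbitrary again. The coefficient $g(x)$ of
$\Lambda^{4l-\xi^2-3\chi}$ in $\Delta^X_\xi(v)$ has poles only at
$0,\infty,\pm1$. It is even or odd according to the parity of
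$\chi_1-\chi_2\equiv\xi(D-K)+rl$. If it is odd, then $\CT g=0$. If it is even,
the residue theorem gives
\[
\CT g=-2\Res_{x=1}g\,\frac{dx}x=2\Res_{a=0}g\,da .
\]

Put $b=\Lambda/a$. Expansion at $a=0$ maps $\cR$ into the maximal ideal
$\mathfrak m$ of $\C[[a,b]]$. By Lemma~\ref{lem:poles}(2) we have
$h\in\mathfrak m$, and $q=\frac i2be^{\phi}$ with $\phi\in\mathfrak m$. Hence
\[
\C[[a,b]]=\C[[\Lambda/q,q]]\subset\C((q))[[\Lambda]].
\]
Both $\Delta^X_\xi(v)$ and $\dot a$ lie in $\C[[a,b]][\Lambda^{-1}]$. At fixed
$\Lambda$ we can thus write
\[
\Delta^X_\xi(v)\,da=\Delta^X_\xi(v)\,\dot a\,\frac{dq}q
=\sum_e g_e(\Lambda)\,q^{e}\,\frac{dq}q ,
\]
and the sum converges $\mathfrak m$-adically. The terms with $e\ne0$ are exact,
so they have no residue at $a=0$, while $dq/q=-da/a+d\phi$ has residue $-1$.
This proves Theorem~\ref{thm:main}(2).

\subsection{Explicit expressions from the heat equation}\label{subsec:heat}
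Let $r=0$. By Lemma~\ref{lem:poles}(2), the identities \eqref{eq:contact} have
coefficients rational in $x$, so they also hold in $\C[[a,b]]$. They say that
$\Theta=\theta_4$, $Q=\theta_4(h)/\theta_4$ and $S(h)=\Lambda$. By the first
identity of \eqref{eq:jacobi}, the last equation is the stated formula for $h$.

It remains to find $\dot a$. Put $g=\log Q$. The symmetry of the third
derivatives of $\cF$ in \eqref{eq:qhQ} gives
\[
(\log q)_\ell=\tfrac12h_a=\frac{\dot h}{2\dot a},\qquad
h_\ell=-8g_a=-\frac{8\dot g}{\dot a}.
\]
Let $\partial S$ denote $q\,\partial S/\partial q$ at fixed $h$.
Differentiating $S(h)=\Lambda$ at fixed $\Lambda$ gives $\partial S=-S'\dot h$.
Differentiating it at fixed $a$ gives
$\partial S\,(\log q)_\ell+S'h_\ell=\Lambda$. Together these yield
\begin{equation}\label{eq:adot}
\dot a=-\frac{S'}{2\Lambda}\bigl(\dot h^2+16\dot g\bigr).
\end{equation}
By the heat equation,
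\[
\partial S=4(S''+2\zeta S'),\qquad
\dot g=4\bigl(\zeta'+\zeta^2-\zeta'(0)\bigr)+\zeta\dot h .
\]
The first of these means $\dot h+8\zeta=-4S''/S'$. From \eqref{eq:jacobi} we have
$S''=\kappa^2(uS+2S^3)$, and so
\begin{align*}
\dot h^2+16\dot g&=(\dot h+8\zeta)^2+64\bigl(\zeta'-\zeta'(0)\bigr)\\
&=\frac{16\kappa^4S^2}{S'^2}\Bigl((u+2S^2)^2-4(1+uS^2+S^4)\Bigr)
=\frac{\theta_4^8\Lambda^2}{S'^2}.
\end{align*}
Hence $\dot a=-\Lambda\theta_4^8/2S'$, where
$S'=\kappa\sqrt{1+u\Lambda^2+\Lambda^4}$. This finishes the proof of
Theorem~\ref{thm:main}. \qed

\begin{Remark}
(1) The middle equality of \eqref{eq:contact} is the contact term equation. It
determines $\cF$. Indeed it expresses $\cF_{\ell\ell}$ by
$\log\bigl(\theta_4((\rho+1)h)/\theta_4(\rho h)\bigr)$, whose coefficient of
$\Lambda^{4l}$ involves only lower coefficients of $\cF$.

(2) The answer is explicit for $r=\pm1$ too. By \eqref{eq:contact},
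\[
Q^2=\frac{\theta_4(3h/2)}{\theta_4(h/2)},\qquad
\Lambda=\frac{\theta_1(h)}{\theta_4(h/2)^{5/8}\,\theta_4(3h/2)^{3/8}} .
\]
The second equation determines $h\in\C((q))[[\Lambda]]$. Formula \eqref{eq:adot}
holds, by the same derivation, with $S$ replaced by its right hand side.
\end{Remark}

\end{document}
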